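\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\clD}{\overline{\mathbb D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Cyclicity and analytic disks]{Cyclicity and analytic disks: a Beurling theorem for smooth functions on the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cyclicity, Hardy space of the bidisk, Dirichlet-type spaces, outer functions, analytic disks.}
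\subjclass[2020]{Primary: 32A35. Secondary: 32A36, 32U05, 47A16.}

\begin{abstract}
We characterize the cyclic vectors of the Hardy space of the bidisk that are smooth up to the boundary. Such a function $f$ is cyclic if and only if $f\circ\psi$ is outer for every holomorphic map $\psi$ of the disk into the bidisk. The same condition describes cyclicity in $H^p$ for all $0<p<\infty$.

The smoothness assumption is sharp: for every finite $m$, we construct a function of class $C^m$ on the closed bidisk that satisfies the condition and is not cyclic. These functions are cyclic in the Bergman space, but not in the Dirichlet-type spaces $\fD_\alpha$ with $\alpha<0$ close to $0$. By the Korenblum--Roberts theorem, no bounded function of one variable behaves in this way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Function spaces on the bidisk}
For real $\alpha$, the \emph{Dirichlet-type space} $\fD_\alpha$ consists of the holomorphic functions $f=\sum a_{k,l}z_1^kz_2^l$ on $\DD^2$ for which
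\[
\|f\|_\alpha^2=\sum_{k,l\ge0}(k+1)^\alpha(l+1)^\alpha|a_{k,l}|^2<\infty .
\]
Thus $\fD_1$ is the Dirichlet space and $\fD_0$ is the Hardy space $H^2$. The spaces with $\alpha<0$ are weighted Bergman spaces, $\fD_{-1}$ being the unweighted one. We also use the Hardy spaces $H^p=H^p(\DD^2)$, whose norms are computed on the torus $\TT^2$.

Let $A^m$ denote the holomorphic functions on $\DD^2$ whose derivatives of order at most $m$ extend continuously to $\clD^2$, and put $A^\infty=\bigcap_mA^m$. We write $\sigma$ for normalized Lebesgue measure on $\TT$ or $\TT^2$, $dA$ for normalized area measure on $\DD$, and $P[\,\cdot\,]$ for the Poisson integral in $\DD$.

\subsection{Cyclic functions and outer functions}
If $f$ belongs to one of these spaces, $[f]$ denotes the closure of its polynomial multiples, and $f$ is \emph{cyclic} if $1\in[f]$. In $H^p$, and in $\fD_\alpha$ with $\alpha\le0$, bounded holomorphic functions are multipliers. Hence, for bounded $f$, the subspace $[f]$ contains $fg$ for every $g$ in the space.

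Beurling \cite{Beu} proved that the cyclic vectors of $H^2(\DD)$ are the outer functions. On the bidisk, a cyclic vector of $H^2$ still satisfies $\log|f(0)|=\int_{\TT^2}\log|f|\,d\sigma$, but Rudin \cite{Rud} showed that the converse fails. Finding the right replacement for this condition has been an open problem since then; see \cite{Sam24,AN}.

Answers are known for special classes. A polynomial is cyclic in $H^2$ precisely when it has no zeros in $\DD^2$ \cite{NGN}, and the same holds for functions holomorphic on the closed bidisk; see \cite{Nik}. Hedenmalm \cite{Hed} treated the related problem for closed ideals when the zeros of $f$ lie in $\{1\}\times\clD$, in terms of outerness of slices. Massaneda and Thomas \cite{MT} showed that slow decay of $|f|$ is never enough in $H^2$, while Amar and Thomas \cite{AT} obtained positive results in much larger spaces.

B\'en\'eteau, Condori, Liaw, Seco, and Sola \cite{BCLSS} studied the problem across the scale $\fD_\alpha$. They examined restrictions to slices and to the diagonal, and asked for descriptions of the cyclic polynomials and of general cyclic vectors. The polynomials were described in \cite{BKKLSS}; see \cite{Sam26} for related spaces in higher dimensions. The proposed answer for general functions in $\fD_1$ was modeled on the Brown--Shields conjecture, which has recently been disproved in one variable \cite{CFG,Mal}.

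\subsection{Overview of results}
Slices and the diagonal are particular analytic disks. We shall test a function on all of them.

\begin{defn}
An \emph{analytic disk} is a holomorphic map $\psi\colon\DD\to\DD^2$. A function $f\in H^\infty(\DD^2)$ is \emph{disk-outer} if $f\circ\psi$ is outer for every analytic disk $\psi$.
\end{defn}

No boundary regularity is required of $\psi$. Constant maps are allowed, so a disk-outer function has no zeros in $\DD^2$. In one variable, the corresponding notion reduces to outerness.

Our main result, Theorem \ref{main}, states that \emph{a function in $A^\infty$ is cyclic in $H^2$ if and only if it is disk-outer}. The boundary zero set is unrestricted, and the zeros may have infinite order. In Section \ref{disks}, we prove necessity and turn the disk condition into a statement about plurisubharmonic functions. Sufficiency is proved in Section \ref{norms}. There, $L^2$ methods produce approximants to $1/f$ that are controlled on the faces $\TT\times\DD$ and $\DD\times\TT$, and a division lemma carries this control to the torus.

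In Section \ref{finite}, we show that $A^\infty$ cannot be replaced by $A^m$ for any finite $m$ (Theorem \ref{counter}). The examples should be compared with the following one-variable result.

\begin{thm}[Korenblum \cite{Kor}, Roberts \cite{Rob}]\label{KR}
A bounded holomorphic function on $\DD$ is cyclic in a standard weighted Bergman space if and only if it has no zeros and its singular measure vanishes on every Beurling--Carleson set. In particular, the answer does not depend on the weight.
\end{thm}

Our examples are cyclic in $\fD_{-1/2}$ and non-cyclic in $\fD_{-\varepsilon}$ for a fixed $\varepsilon>0$. Thus the last assertion of Theorem \ref{KR} fails on the bidisk, even for functions with many continuous derivatives.

We do not obtain a characterization for $\alpha>0$. This and other questions are discussed in Section \ref{problems}.

\section{Smooth cyclic vectors and analytic disks}\label{disks}

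\begin{thm}\label{main}
For $f\in A^\infty$, the following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is cyclic in $H^2(\DD^2)$.
\item[(b)] $f$ is cyclic in $H^p(\DD^2)$ for some $0<p<\infty$.
\item[(c)] $f$ is cyclic in $H^p(\DD^2)$ for every $0<p<\infty$.
\item[(d)] $f$ is disk-outer.
\item[(e)] $f$ has no zeros in $\DD^2$, and $-\log|f|$ is the almost everywhere limit of an increasing sequence of bounded plurisubharmonic functions.
\end{enumerate}
\end{thm}

Approximation from below, as in (e), is studied by Nilsson and Wikstr\"om \cite{NW} under the name of quasiboundedness. The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are trivial. In this section we prove (b)$\Rightarrow$(d)$\Rightarrow$(e).

Each of the five conditions excludes zeros in $\DD^2$. In Sections \ref{disks} and \ref{norms} we therefore assume that $0<|f|\le1$ in $\DD^2$, and write
\[
f=e^{-U},\qquad u=\re U\ge0,\qquad f^t=e^{-tU}\quad(t>0).
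\]
If $f\in A^0$, then $u$ extends to a continuous map $\clD^2\to[0,\infty]$. For an analytic disk $\psi$, the positive harmonic function $u\circ\psi$ has a decomposition
\begin{equation}\label{herglotz}
u\circ\psi=h+P[\mu],
\end{equation}
where $h$ is the Poisson integral of its radial limits and $\mu\ge0$ is singular. The function $f\circ\psi$ is outer exactly when $\mu=0$.

\begin{lem}\label{singular}
Let $h\ge0$ be harmonic in $\DD$ and let $\mu\ge0$ be singular. If $\theta$ is subharmonic and bounded above, and $\theta\le h+P[\mu]$, then $\theta\le h$.
\end{lem}
\begin{proof}
The least harmonic majorant of $(\theta-h)^+$ is bounded and is dominated by $P[\mu]$. Hence it vanishes.
\end{proof}

\subsection{Restrictions to analytic disks}
Composition with $\psi$ need not map $H^p$ into the Nevanlinna class, so necessity requires an argument.

\begin{prop}\label{necessity}
If $f\in A^1$ is cyclic in $H^p$ for some $p>0$, then $f$ is disk-outer.
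\end{prop}
\begin{proof}
Put $\delta(z)=\max_j(1-|z_j|)$, and choose polynomials $q_k$ with $G_k=q_kf\to1$ in $H^p$. Let
\[
\vartheta_{k,1}(\zeta)=\int_\TT|G_k(\zeta,\eta)|^p\,d\sigma(\eta),\qquad
\vartheta_{k,2}(\zeta)=\int_\TT|G_k(\eta,\zeta)|^p\,d\sigma(\eta).
\]
Both functions tend to $1$ in $L^1(\TT)$. The non-negative pluriharmonic functions
\[
H_k(z)=\tfrac1p\big(P[\log^+\vartheta_{k,1}](z_1)+P[\log^+\vartheta_{k,2}](z_2)\big)
\]
therefore tend to $0$ pointwise. For $\zeta\in\TT$ we have $|G_k(\zeta,z_2)|^p\le2\vartheta_{k,1}(\zeta)/(1-|z_2|)$. Subharmonicity in $z_1$, together with the symmetric estimate, gives $\log|G_k|\le H_k+\frac1p\log(2/\delta)$. Thus each $\phi_k=\log|q_k|-H_k$ is plurisubharmonic and bounded above, and
\begin{equation}\label{phik}
\phi_k\le u+\tfrac1p\log(2/\delta),\qquad \phi_k\to u\quad\text{pointwise}.
\end{equation}

Fix an analytic disk $\psi$, write $u\circ\psi$ as in \eqref{herglotz}, and set
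\[
B=\{\lambda\in\DD:\delta(\psi(\lambda))\le|f(\psi(\lambda))|^2\}.
\]
We first show that $P[\mu]$ is bounded on $B$. Let $z=\psi(\lambda)$ with $\lambda\in B$, and choose $\zeta\in\TT^2$ with $|\zeta_j-z_j|=1-|z_j|$. The function $\ell(y)=\re(2-\bar\zeta_1y_1-\bar\zeta_2y_2)$ satisfies $|y-\zeta|^2\le2\ell(y)$ on $\clD^2$, and $\ell(z)\le2|f(z)|^2$. Since $f$ is Lipschitz, $|f(y)|^2\le C(|f(z)|^2+\ell(y))$. Hence
\[
u(y)\ge u(z)-C-\ell(y)/|f(z)|^2,\qquad y\in\DD^2,
\]
with $C$ depending only on $f$. The right-hand side is bounded and pluriharmonic. By Lemma \ref{singular}, its composition with $\psi$ is at most $h$. Evaluating at $\lambda$, we obtain $P[\mu](\lambda)\le C+2$.

Let $O=\DD\setminus B$ and $\kappa=1+2/p$. On $\overline O\cap\DD$, \eqref{phik} gives
\[
\phi_k\circ\psi\le\kappa h+\kappa P[\mu]+\tfrac1p\log2 .
\]
Since $\partial O\cap\DD\subset B$, there is a constant $C'\ge\frac1p\log 2$, independent of $k$, such that $\phi_k\circ\psi\le\kappa h+C'$ on $\partial O\cap\DD$. The function equal to $(\phi_k\circ\psi-\kappa h-C')^+$ on $O$ and to $0$ on $B$ is then subharmonic, bounded, and at most $\kappa P[\mu]$. It vanishes by Lemma \ref{singular}.

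Letting $k\to\infty$, we find that $P[\mu]\le\kappa h+C'$ on $O$. Together with the bound on $B$, this shows that $\mu$ is absolutely continuous. Hence $\mu=0$.
\end{proof}

\subsection{Bounded plurisubharmonic minorants}
We need three facts from Bedford--Taylor theory \cite{BT}, all concerning locally bounded plurisubharmonic functions.
\begin{enumerate}
\item[(i)] The largest plurisubharmonic minorant $v$ of a bounded continuous function $\varphi$ satisfies $(dd^cv)^2=0$ on $\{v<\varphi\}$.
\item[(ii)] The operator $(dd^c\,\cdot\,)^2$ is weakly continuous along sequences that increase almost everywhere.
\item[(iii)] If $v=w$ outside a compact subset of $\DD^2$ and $(dd^cv)^2$ gives no mass to $\{v<w\}$, then $w\le v$.
\end{enumerate}
The deformation of disks in Step 3 below follows Edgar \cite{Edg}, Poletsky \cite{Pol}, and Bu and Schachermayer \cite{BS}. We arrange it so that the deformations converge to a single disk.

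\begin{prop}\label{envelope}
If $f\in A^0$ is disk-outer, then $f$ satisfies \textup{(e)}.
\end{prop}
\begin{proof}
Let $V_M$ be the largest plurisubharmonic minorant of $\min(u,M)$, and let $V$ be the upper semicontinuous regularization of $\lim_{M\to\infty}V_M$. Then $0\le V\le u$, and $V_M$ increases to $V$ almost everywhere. We must show that $V=u$.

\emph{Step 1: boundary behavior.} Applying the hypothesis to the disks $\lambda\mapsto\lambda\zeta$ and integrating over $\zeta\in\TT^2$, we get $u(0)=\int_{\TT^2}u\,d\sigma$. Jensen's inequality gives
\[
u(0)\ge\int_\TT u(\zeta,0)\,d\sigma(\zeta)\ge\int_{\TT^2}u\,d\sigma ,
\]
so equality holds throughout. By symmetry, there is a Borel null set $\mathcal N\subset\TT$ such that $f(\zeta,\cdot)$ and $f(\cdot,\zeta)$ are both outer for $\zeta\in\TT\setminus\mathcal N$. We claim that
\begin{equation}\label{boundary}
\liminf_{z\to\xi}V(z)\ge u(\xi)\quad\text{if }\xi\in\partial\DD^2\text{ has no coordinate in }\mathcal N .
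\end{equation}

Let $c<u(\xi)$, and suppose first that $\xi_1\in\TT$ and $\xi_2\in\DD$. Since $f(\xi_1,\cdot)$ is outer, there is a harmonic polynomial $\tau$ with $\tau<u(\xi_1,\cdot)$ on $\clD$ and $\tau(\xi_2)>c$. By compactness,
\[
\tau(z_2)-K\re(1-\bar\xi_1z_1)\le u(z)\quad\text{on }\clD^2
\]
when $K$ is large. The left-hand side is bounded and pluriharmonic, hence at most $V$, and its value at $\xi$ exceeds $c$. The other face is symmetric. If $\xi\in\TT^2$, we use $c-K\re(2-\bar\xi_1z_1-\bar\xi_2z_2)$ instead. This proves \eqref{boundary}.

\emph{Step 2: maximality.} Put $K_j=(1-2^{-j})\clD^2$. Define $\Psi_j=u$ on $K_j$ and $\Psi_j=V$ on $\DD^2\setminus K_j$. This function is upper semicontinuous, and $V\le\Psi_j\le u$. By (i) and (ii), $(dd^cV)^2$ vanishes on the open set $\{V<u\}$. Applying (iii) to $V$ and $\max(V,w)$, we see that every plurisubharmonic $w\le\Psi_j$ satisfies $w\le V$.

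\emph{Step 3: deformations.} For upper semicontinuous $\Psi\colon\DD^2\to[0,\infty)$, put
\[
T\Psi(z)=\inf\Big\{\int_\TT\Psi(z+\zeta w)\,d\sigma(\zeta):\ w\in\CC^2,\ z+\clD w\subset\DD^2\Big\}.
\]
Then $T\Psi$ is upper semicontinuous and $T\Psi\le\Psi$. The decreasing limit of the iterates $T^k\Psi$ has the sub-mean value property on complex lines, so it is plurisubharmonic. In particular, $\lim_kT^k\Psi_j\le V$ by Step 2.

Let $\psi$ be a polynomial map with $\psi(\clD)\subset\DD^2$, and let $\eta>0$. We claim that there is another such map $\tilde\psi$, obtained from $\psi$ by adding terms of higher degree, with
\begin{equation}\label{deform}
\int_\TT\Psi\circ\tilde\psi\,d\sigma<\int_\TT T\Psi\circ\psi\,d\sigma+\eta .
\end{equation}
Choose a continuous $\tau>T\Psi\circ\psi$ on $\TT$ whose integral is less than the right-hand side. For each $\lambda\in\TT$ there is an admissible vector $w$ with $\int\Psi(\psi(\lambda)+\zeta w)\,d\sigma(\zeta)<\tau(\lambda)$. By upper semicontinuity, the same vector works on an arc around $\lambda$. Partition $\TT$ into finitely many such arcs, and multiply the vectors by cut-off functions that equal $1$ except very near the endpoints. We obtain a continuous $w\colon\TT\to\CC^2$ for which the disks $\psi(\lambda)+\clD w(\lambda)$ lie in a compact subset of $\DD^2$, and
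\[
\iint\Psi(\psi(\lambda)+\zeta w(\lambda))\,d\sigma(\zeta)\,d\sigma(\lambda)<\int_\TT T\Psi\circ\psi\,d\sigma+\eta .
\]
Both properties persist when $w$ is replaced by a close trigonometric polynomial. Take $N$ so large that $\lambda^Nw(\lambda)$ contains only powers above $\deg\psi$. Averaging over $\zeta$, we find $\zeta\in\TT$ such that $\tilde\psi(\lambda)=\psi(\lambda)+\zeta\lambda^Nw(\lambda)$ satisfies \eqref{deform}. The maximum principle gives $\tilde\psi(\clD)\subset\DD^2$.

Applying \eqref{deform} to $T^{k-1}\Psi_j,\dots,T\Psi_j,\Psi_j$ in turn, with $k$ large, we can also achieve
\[
\int_\TT\Psi_j\circ\tilde\psi\,d\sigma\le\int_\TT V\circ\psi\,d\sigma+\eta.
\]

\emph{Step 4: the limit disk.} Fix $z^0\in\DD^2$ and $\eta>0$. Start from the constant map $\psi_0=z^0$, and apply Step 3 repeatedly, with errors $2^{-j}\eta$. Since $V\le\Psi_j$, we obtain polynomial maps $\psi_j$ with
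\[
\int_\TT\Psi_j\circ\psi_j\,d\sigma\le V(z^0)+\eta .
\]
These maps are uniformly bounded partial sums of one power series. Hence they converge in $H^2(\DD)$ to an analytic disk $\psi$ with $\psi(0)=z^0$. Along a subsequence, they converge almost everywhere on $\TT$ to its boundary function $\psi^*$.

A holomorphic self-map of $\DD$ pulls back null subsets of $\TT$ to null sets, so almost everywhere $\psi^*$ has no coordinate in $\mathcal N$. At almost every point of $\TT$ we therefore have
\[
\liminf_j\Psi_j\circ\psi_j\ge u\circ\psi^*
\]
along the subsequence. Indeed, this follows from \eqref{boundary} where $\psi^*\in\partial\DD^2$, and from the definition of $\Psi_j$ where $\psi^*\in\DD^2$. Since $f\circ\psi$ is outer, Fatou's lemma yields
\[
u(z^0)=\int_\TT u\circ\psi^*\,d\sigma\le V(z^0)+\eta .
\]
Thus $V=u$.
\end{proof}

\section{Norm comparisons and the proof of sufficiency}\label{norms}

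\subsection{Approximation on the faces}
For $g\in H^\infty$ and $\zeta\in\TT$, let $\Theta_1g(\zeta)$ and $\Theta_2g(\zeta)$ be the norms of $g(\zeta,\cdot)$ and $g(\cdot,\zeta)$ in $L^2(\DD,dA)$. For $2\le p<\infty$, set
\[
\|g\|_{\cX_p}^p=\int_\TT\big((\Theta_1g)^p+(\Theta_2g)^p\big)\,d\sigma .
\]
In terms of the Taylor coefficients of $g$,
\begin{equation}\label{Xnorm}
\|g\|_{\cX_2}^2=\sum_{k,l}\Big(\frac1{k+1}+\frac1{l+1}\Big)|a_{k,l}|^2\ge2\|g\|_{-1/2}^2 .
\end{equation}
Let $\cX_2$ be the Hilbert space of holomorphic functions defined by this norm. Polynomials are dense in it. Multiplication by a bounded holomorphic function, and composition with a M\"obius map in each variable, are bounded operators on it.

We use Berndtsson's theorem \cite{Ber} in the following form. If $\varphi(\tau,z)$ is bounded and plurisubharmonic on a product of polydisks, then the logarithm of the Bergman kernel for the weight $e^{-\varphi(\tau,\cdot)}$, evaluated on the diagonal at a fixed point, is plurisubharmonic in $\tau$. The passage from this kind of monotonicity to a boundary estimate is borrowed from Guan's proof of Saitoh's conjecture \cite{Gua}; see also \cite{GY}.

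\begin{prop}\label{faces}
Suppose $f\in A^0$ satisfies \textup{(e)}, and let $t>0$ and $2\le p<\infty$. There are $b_k\in H^\infty$ such that $\|1-b_kf^t\|_{\cX_p}\to0$. In particular, $f$ is cyclic in $\fD_\alpha$ for all $\alpha\le-1/2$.
\end{prop}
\begin{proof}
We first show that $f^t$ is cyclic in $\cX_2$. After a M\"obius change in each variable, we may assume that the sequence in (e) converges to $u$ at the origin. Each member of that sequence lies below $\min(u,M)$ for some $M$, and $\min(u,M)$ is uniformly continuous. Let $\eta>0$. Dilating a member slightly and subtracting a small constant, we obtain a bounded plurisubharmonic function $v$ on a neighborhood of $\clD^2$ with
\[
v\le u\quad\text{on }\DD^2,\qquad v(0)\ge u(0)-\eta .
\]

For $\tau\in\clD^2$, let
\[
\mathfrak m(\tau)=\min_{F(0)=1}\int_{\DD^2}|F(z)|^2e^{-2tv(\tau_1z_1,\tau_2z_2)}\,dA(z_1)\,dA(z_2),
\]
where $F$ is holomorphic. This is the reciprocal of a Bergman kernel at the origin, so $-\log\mathfrak m$ is plurisubharmonic. It depends only on $|\tau_1|$ and $|\tau_2|$. Hence $\mathfrak m$ decreases in each modulus, and $\mathfrak m(1,1)\le\mathfrak m(0,0)=e^{-2tv(0)}$.

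Let $F$ be the minimizer for $\tau=(1,1)$. By rescaling, the integral of $|F|^2e^{-2tv}$ over $\{|z_1|<r\}$ is at least $r^2\mathfrak m(r,1)\ge r^2\mathfrak m(1,1)$. The same holds in the second variable. Therefore
\begin{equation}\label{shell}
\int_{\{|z_j|>r\}}|F|^2e^{-2tv}\,dA\,dA\le(1-r^2)e^{-2tv(0)},\qquad j=1,2 .
\end{equation}
Dividing by $1-r^2$ and letting $r\to1$, we see that $F\in\cX_2$, because $v$ is bounded above. Since $|f^t|\le e^{-tv}$, the same operation shows that the coefficients of $G=e^{tv(0)}Ff^t$ satisfy
\[
\sum_{k,l}\frac{|a_{k,l}|^2}{l+1}\le1,\qquad\sum_{k,l}\frac{|a_{k,l}|^2}{k+1}\le1 .
\]
Moreover $|G(0)|\ge e^{-t\eta}$, so $\|G-G(0)\|_{\cX_2}^2\le2(1-e^{-2t\eta})$. As $\eta$ is arbitrary, $f^t$ is cyclic in $\cX_2$. The last assertion of the proposition follows from \eqref{Xnorm}.

Now choose polynomials $q_k$ with $G_k=q_kf^t\to1$ in $\cX_2$. Then $\Theta_jG_k\to1$ in $L^2(\TT)$. Let $O_{k,j}$ be the outer function on $\DD$ with boundary modulus $\min(1,1/\Theta_jG_k)$ and with $O_{k,j}(0)>0$. We have $|O_{k,j}|\le1$ and $O_{k,j}(0)\to1$, so $O_{k,j}\to1$ in $H^2(\DD)$. Put $b_k=O_{k,1}(z_1)O_{k,2}(z_2)q_k$. Then $b_kf^t\to1$ in $\cX_2$, and $\Theta_j(b_kf^t)\le1$ for $j=1,2$. Convergence in $\cX_p$ follows.
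\end{proof}

\subsection{A division lemma}
By \eqref{Xnorm}, the norm on the faces is weaker than the Hardy norm only at frequencies where both $k$ and $l$ are large. The next lemma shows that these frequencies are negligible modulo a power of $f$. It is in the spirit of the Katznelson--Tzafriri theorem \cite{KT}, but it comes with a rate.

\begin{lem}\label{division}
Let $m\ge4$, and let $f\in A^m$ satisfy $0<|f|\le1$ in $\DD^2$. Put $s=4/m$ and $\tau=1/(6m^2)$. There is a constant $C$ such that, for every $N\ge1$,
\[
\inf_{b\in H^\infty}\big\|(z_1z_2)^Nf^s-bf^{s+\tau}\big\|_\infty\le CN^{-2}.
\]
\end{lem}
\begin{proof}
We may assume that $N$ is large. Constants below do not depend on $N$. Put
\[
\delta=N^{-2m},\qquad r=1-\delta,\qquad E=\{z\in\clD^2:|f(rz)|\le\delta^{3m}\}.
\]

We first show that $f$ is very small near $E$. Let $z\in E$ and $w=rz$. The bidisk of radius $\delta$ about $w$ lies in $\DD^2$. By Harnack's inequality on complex lines through $w$, we have $u\ge u(w)/3$, and hence $|f|\le\delta^m$, on the bidisk of radius $\delta/2$. Cauchy's estimates give $|\partial^\beta f(w)|\le C\delta^{m-|\beta|}$ for $|\beta|<m$. By Taylor's formula,
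\begin{equation}\label{flat}
|f(y)|\le C(\delta+\dist(y,E))^m,\qquad y\in\clD^2 .
\end{equation}

Choose a smooth $\chi\colon\CC^2\to[0,1]$ that vanishes near $E$, equals $1$ at distance at least $N^{-1/2}$ from $E$, and has derivatives of order $j$ bounded by $C_jN^{j/2}$. If $E$ is empty, take $\chi=1$. Set
\[
F(z)=\chi(z)e^{\tau U(rz)} .
\]
The second factor is holomorphic, and off $E$ its modulus is at most $\delta^{-3m\tau}=N$. Consequently,
\begin{equation}\label{dbar}
|\bar\partial_1^{\,i}\bar\partial_2^{\,j}F|\le C_{i,j}N^{1+(i+j)/2}\quad\text{on }\clD^2 .
\end{equation}

We claim that
\begin{equation}\label{approx}
|f^s-Ff^{s+\tau}|\le CN^{-2}\quad\text{on }\clD^2.
\end{equation}
Write the difference as $(1-\chi)f^s+\chi f^s(1-e^{\tau U(rz)}f^\tau)$. By \eqref{flat}, the first term is at most $CN^{-ms/2}=CN^{-2}$ in modulus. Where $|f(z)|\le\delta^{1/2}$, the second term is at most $\delta^{s/2}(1+N)\le2N^{-3}$. Where $|f(z)|>\delta^{1/2}$, we have $|f|\ge\delta^{1/2}/2$ on the segment from $rz$ to $z$. Then $|U(z)-U(rz)|\le C\delta^{1/2}$, and the second term is at most $CN^{-m}$. This proves \eqref{approx}.

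It remains to make $(z_1z_2)^NF$ holomorphic. For smooth $\phi$ on $\clD$ and $k\ge8$, Green's formula and seven integrations by parts give
\[
\int_\TT\phi\,\zeta^k\,d\sigma=\int_\DD\bar\partial\phi\;z^{k-1}\,dA
=\frac1{7!}\int_\DD\bar\partial^{\,8}\phi\;z^{k-8}(1-|z|^2)^7\,dA .
\]
Thus $|\hat\phi(-k)|\le Ck^{-8}\|\bar\partial^{\,8}\phi\|_\infty$. Let $\mathcal R_j$ be the operator on functions on $\TT^2$ that keeps the frequencies below $-N$ in the variable $z_j$. Applying the formula in one variable or in both, and using \eqref{dbar}, we get
\[
\|\mathcal R_jF\|_\infty\le CN^5N^{-7},\qquad\|\mathcal R_1\mathcal R_2F\|_\infty\le CN^9N^{-14}.
\]
Hence $b=(z_1z_2)^N(I-\mathcal R_1)(I-\mathcal R_2)F$ belongs to $H^\infty$ and lies within $CN^{-2}$ of $(z_1z_2)^NF$ on $\TT^2$. Combining this with \eqref{approx} finishes the proof.
\end{proof}

\subsection{From the faces to the torus}

\begin{prop}\label{stable}
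Let $m\ge4$ and $2\le p<\infty$, and suppose $f\in A^m$ satisfies \textup{(e)}. Then, in $H^p$, we have $[f^t]=[f^{4/m}]$ for every $t\ge4/m$.
\end{prop}
\begin{proof}
Let $s$ and $\tau$ be as in Lemma \ref{division}, and let $g\in H^\infty$. Denote by $S_j$ the operator that keeps the powers of $z_j$ below $N$, and put $\Pi_N=(I-S_1)(I-S_2)$. By M.~Riesz's theorem, these operators are bounded on $H^p$ uniformly in $N$, and $\Pi_Ng\to0$ in $H^p$.

If $g=\sum_lg_l(z_1)z_2^l$, then $|g_l|\le\sqrt{l+1}\,\Theta_1g$ on $\TT$. Hence $\|S_2g\|_{H^p}\le N^{3/2}\|g\|_{\cX_p}$, and similarly for $S_1$. Since $I-\Pi_N=S_2+(I-S_2)S_1$, it follows that
\[
\|g-\Pi_Ng\|_{H^p}\le CN^{3/2}\|g\|_{\cX_p}.
\]
The function $(\Pi_N-\Pi_{2N})g$ is divisible by $(z_1z_2)^N$, so Lemma \ref{division} gives
\[
\dist_{H^p}\big(f^s(\Pi_N-\Pi_{2N})g,\,[f^{s+\tau}]\big)\le CN^{-2}N^{3/2}\|g\|_{\cX_p}.
\]
Summing over $N=1,2,4,\dots$ and adding the term $g-\Pi_1g$, we arrive at
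\begin{equation}\label{comparison}
\dist_{H^p}\big(f^sg,[f^{s+\tau}]\big)\le C\|g\|_{\cX_p}.
\end{equation}

Take $g=1-b_kf^{s+\tau}$, with $b_k$ from Proposition \ref{faces}. Then \eqref{comparison} shows that $f^s\in[f^{s+\tau}]$. Multiplying repeatedly by $f^\tau$, we get $f^s\in[f^{s+j\tau}]$ for all $j\ge1$. Since $[f^t]$ decreases as $t$ increases, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{necessity} and \ref{envelope} give (b)$\Rightarrow$(d)$\Rightarrow$(e). Assume (e), and let $2\le p<\infty$. By Proposition \ref{stable}, $f^{4/m}\in[f]$ for every $m\ge4$. As $m\to\infty$, these functions tend to $1$ boundedly and pointwise in $\DD^2$, hence weakly in $H^p$. Thus $1\in[f]$. Cyclicity for smaller exponents follows by inclusion, and (c) is proved.
\end{proof}

Composition with a self-map of the bidisk is in general unbounded on $H^2$. Nevertheless, it clearly preserves condition (d).

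\begin{cor}
Suppose $f\in A^\infty$ is cyclic in $H^2$, and $\Phi\colon\DD^2\to\DD^2$ has components in $A^\infty$. Then $f\circ\Phi$ is cyclic in $H^2$.
\end{cor}

The following example shows that the boundary zero set does not decide cyclicity, and that straight disks through the origin are not enough in (d).

\begin{ex}
Let $\mu$ be the Cantor measure on a middle-thirds Cantor set $E\subset\TT$, and let $\psi(\lambda)=(\lambda,\lambda^2)$. Put
\[
U_\beta(z)=\int_E\big(1-\tfrac12(\bar tz_1+\bar t^{\,2}z_2)\big)^{-\beta}\,d\mu(t),\qquad
f=e^{-U_{3/4}},\qquad g=fe^{-U_1}.
\]
Write $d=\dist(z,\psi(E))$. Then $\re U_1\ge0$ and $\re U_{3/4}\ge cd^{\,\log2/\log3-3/4}$, while each derivative of $U_\beta$ is bounded by a power of $1/d$. So $f$ and $g$ belong to $A^\infty$, and both have zero set $\psi(E)$.

The values of $U_{3/4}$ lie in a sector of opening $3\pi/4$. Its composition with any analytic disk therefore belongs to $H^1(\DD)$, so $f$ is disk-outer and cyclic.

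For fixed $\zeta\in\TT^2$, the integrand of $U_1(\lambda\zeta)$ is bounded in $\lambda\in\DD$ for all but at most one $t$, and it has positive real part. Since $\mu$ has no atoms, Fubini's theorem shows that $\lambda\mapsto g(\lambda\zeta)$ is outer for \emph{every} $\zeta$. However, $U_1\circ\psi$ differs from $\frac23\int(1-\bar t\lambda)^{-1}d\mu(t)$ by a bounded function. Thus $g\circ\psi$ has singular measure $\mu/3$, and $g$ is not cyclic.
\end{ex}

\section{Non-cyclic functions of finite smoothness}\label{finite}

\begin{thm}\label{counter}
There is an $\varepsilon>0$ with the following property. For every integer $m\ge4$, there exists $f\in A^m$ such that
\begin{enumerate}
\item[(1)] $f$ is disk-outer;
\item[(2)] $f$ is cyclic in $\fD_\alpha$ for all $\alpha\le-1/2$;
\item[(3)] $f$ is not cyclic in $\fD_{-\varepsilon}$, and hence not in $H^2$.
\end{enumerate}
Moreover, $[f]=[f^2]\ne H^2$ in the Hardy space.
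\end{thm}

The idea is to construct small subsets of $\TT^2$ that are almost invisible to analytic disks, but still influence the values at the origin of functions in $H^2$. We then let $\log|f|$ oscillate only on these sets.

Throughout this section, $z^n=(z_1^n,z_2^n)$, products in $\TT^2$ are taken coordinatewise, and $\|\cdot\|$ is the norm of $L^2(\TT^2)$.

\subsection{A weighted extremal problem}
For real $\Psi\in C(\TT^2)$, let
\[
Z(\Psi)=\inf\{\|Ge^\Psi\|:G\in H^2,\ G(0)=1\}.
\]
This quantity increases with $\Psi$. By Jensen's inequality,
\begin{equation}\label{jensen}
Z(\Psi)\ge\exp\int_{\TT^2}\Psi\,d\sigma .
\end{equation}
In one variable, equality holds by Szeg\H o's theorem. So if $\Psi$ is the boundary function of a superharmonic function vanishing at $0$, then $Z(\Psi)\le1$. The construction rests on the failure of this implication on the bidisk.

\begin{lem}\label{base}
There is a smooth plurisuperharmonic function $D$ on a neighborhood of $\clD^2$ with $D(0)=0$ and $Z(D)>1$.
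\end{lem}
\begin{proof}
For integers $N,\nu\ge2$, let
\[
Y(z)=N^{-1/2}\re\sum_{i=0}^{N-1}z_1^{\nu^i}\,\bar z_2^{\,\nu^{N-1-i}} .
\]
We first show that $Y$ is uniformly close to a plurisuperharmonic function. Use the coordinates $z_j=e^{-\xi_j}$, and write $x_j=\re\xi_j$, $t=\nu^{N-1}x_1x_2$, and $\langle y\rangle=\min(y,1/y)$. The complex Hessian of $Y$ has zero diagonal. With $\alpha_i=\nu^ix_1$ and $\beta_i=\nu^{N-1-i}x_2$, its off-diagonal entry satisfies
\[
N^{1/2}x_1x_2|\partial_{\xi_1}\bar\partial_{\xi_2}Y|
\le\sum_i\alpha_ie^{-\alpha_i}\beta_ie^{-\beta_i}
\le\sum_i\langle\alpha_i\rangle\langle\beta_i\rangle
\le\langle t\rangle^{1/2}\sum_i\langle\alpha_i\rangle^{1/2}\le C\langle t\rangle^{1/2},
\]
where $C$ is absolute.

Let $\Gamma=(1+t^{1/4})^{-1}$, and let primes denote derivatives with respect to $\log t$. Then $\Gamma'=-\Gamma(1-\Gamma)/4$ and $|\Gamma''|\le|\Gamma'|/4$. The matrix $(x_ix_j\partial_{x_i}\partial_{x_j}\Gamma)$ has eigenvalues $-\Gamma'$ and $2\Gamma''-\Gamma'$, both at least $\langle t\rangle^{1/4}/32$. Hence $Y-C_0N^{-1/2}\Gamma$ is plurisuperharmonic off the coordinate axes, for an absolute constant $C_0$.

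Setting $\Gamma=0$ on the axes makes this function continuous, and therefore plurisuperharmonic, on all of $\DD^2$. It vanishes at $0$. Dilate it slightly, mollify, and subtract the resulting value at the origin, which is non-positive. We obtain a smooth plurisuperharmonic $D$ near $\clD^2$ with
\[
D(0)=0,\qquad D\ge Y-2C_0N^{-1/2}\quad\text{on }\TT^2 .
\]

Next, $\int GY\,d\sigma=0$ for every $G\in H^2$. So $G(0)=\int G(1+\frac23Y)\,d\sigma$, and the Cauchy--Schwarz inequality gives
\[
Z(Y)^{-2}\le\int_{\TT^2}(1+\tfrac23Y)^2e^{-2Y}\,d\sigma .
\]
As $\nu\to\infty$, the distribution of $Y$ tends to that of $N^{-1/2}\sum_i\cos\theta_i$, with independent uniform angles $\theta_i$. These sums are uniformly subgaussian, and as $N\to\infty$ they tend to a centered normal variable of variance $1/2$. For that variable, the last integral equals $e/3<1$. Choosing first $N$ and then $\nu$ large, we get $Z(D)\ge e^{-2C_0N^{-1/2}}Z(Y)>1$.
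\end{proof}

We need to combine weights that vary on different scales. By a \emph{kernel of order $n$} we mean a non-negative trigonometric polynomial $\cK$ on $\TT^2$ with mean $1$ and degree less than $n$ in each variable. For $G\in H^2$, the convolution $G*\cK$ is an analytic polynomial of degree less than $n$ in each variable. It has the same value at $0$ as $G$, and its coefficients are dominated in modulus by those of $G$.

\begin{lem}\label{average}
If $\cK$ is a kernel of order $n$, then for $G\in H^2$, real $\Psi\in C(\TT^2)$, and $x\in\TT^2$,
\[
|G*\cK(x)|^2Z(\Psi)^2\le\int_{\TT^2}\cK(x\bar y)|G(y)|^2e^{2\Psi(y^n)}\,d\sigma(y).
\]
\end{lem}
\begin{proof}
Put $F(w)=n^{-2}\sum_{y^n=w}\cK(x\bar y)G(y)$. The spectrum of $y\mapsto\cK(x\bar y)G(y)$ lies in $\{k,l>-n\}$. Hence $F\in H^2$ and $F(0)=G*\cK(x)$. Since $n^{-2}\sum_{y^n=w}\cK(x\bar y)=1$, we also have
\[
|F(w)|^2\le n^{-2}\sum_{y^n=w}\cK(x\bar y)|G(y)|^2 .
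\]
Multiply by $e^{2\Psi(w)}$ and integrate.
\end{proof}

\begin{lem}\label{kernels}
For $\Lambda,M\ge1$, there are an integer $n=n(\Lambda,M)$ with $\Lambda M\le n\le C\Lambda M$, where $C$ is absolute, and a kernel $\cK=\cK(\Lambda,M)$ of order $n$ with the following properties.
\begin{enumerate}
\item[(1)] The integral of $\cK$ over $\{x:|x-(1,1)|>1/\Lambda\}$ is at most $e^{-2M}$.
\item[(2)] If $\Psi\colon\TT^2\times\TT^2\to[0,M]$ is continuous and $\Lambda$-Lipschitz in its first argument, then for all $G\in H^2$,
\[
\int|G*\cK(x)|^2Z(\Psi(x,\cdot))^2\,d\sigma(x)\le9\int|G(y)|^2e^{2\Psi(y,y^n)}\,d\sigma(y).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $l=\lceil C'\Lambda\rceil$, $j=\lceil2M\rceil$, and $d(\theta)=\sin(l\theta/2)/(l\sin(\theta/2))$. We have $|d|\ge1/2$ for $|\theta|\le1/l$, and $|d|\le\pi/(l|\theta|)$ for $|\theta|\le\pi$. So the proportion of the mass of $d^{2j}$ lying outside $|\theta|\le1/(2\Lambda)$ is at most $C'(4\pi/C')^{2j}$. For a large absolute constant $C'$, this is at most $e^{-2M}/2$. Take for $\cK$ the normalized product $d(\theta_1)^{2j}d(\theta_2)^{2j}$, and let $n=jl$. Then (1) holds.

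For (2), apply Lemma \ref{average} to $\Psi(x,\cdot)$ and integrate in $x$. By (1),
\[
\int\cK(x\bar y)e^{2\Psi(x,y^n)-2\Psi(y,y^n)}\,d\sigma(x)\le e^2+1<9 .\qedhere
\]
\end{proof}

\subsection{Sets that analytic disks rarely meet}
We now amplify the gap found in Lemma \ref{base}. The exponential estimate in the proof is a plurisubharmonic version of the familiar one for Bloch functions; compare \cite{Mak}.

\begin{lem}\label{gate}
There are constants $0<c_1<1<C_1$ such that, for each large integer $L$, there is a function $g_L\colon\TT^2\to[0,1]$ with Lipschitz constant at most $e^{C_1L}$ and with the following properties.
\begin{enumerate}
\item[(1)] For all $G\in H^2$,
\[
|G(0)|\le e^{-c_1L}\|G\|+e^{C_1L}\|G\mathbf 1_{\{g_L=1\}}\| .
\]
\item[(2)] There is a positive function $\omega_L$, continuous on $\clD^2$ and plurisuperharmonic in $\DD^2$, such that $\omega_L\ge g_L$ on $\TT^2$ and $\omega_L\le e^{-c_1L}$ on $\frac12\DD^2$.
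\end{enumerate}
\end{lem}
\begin{proof}
Take $D$ from Lemma \ref{base}, and fix $1<\kappa<Z(D)$. If $n\ge2$ is large, the product Fej\'er kernel $\cK$ of order $n$ satisfies
\[
\int\cK(x\bar y)e^{2D(x)-2D(y)}\,d\sigma(x)\le\kappa^2,\qquad y\in\TT^2 .
\]
Fix such an $n$, and let $S_L(z)=\sum_{j=0}^{L-1}D(z^{n^j})$. Then $S_L(z)=D(z)+S_{L-1}(z^n)$. Apply Lemma \ref{average} with $\Psi=S_{L-1}$, multiply by $e^{2D(x)}$, and integrate. This gives $Z(D)Z(S_{L-1})\le\kappa Z(S_L)$. Hence $Z(S_L)\ge e^{3\eta L}$, where $3\eta=\log(Z(D)/\kappa)>0$.

Put $g_L=\min(1,(S_L-\eta L)^+)$. Its Lipschitz constant is at most $Cn^L$. For large $L$, we have $S_L\le2\eta L$ wherever $g_L<1$. Thus
\[
e^{3\eta L}|G(0)|\le\|Ge^{S_L}\|\le e^{2\eta L}\|G\|+e^{L\|D\|_\infty}\|G\mathbf 1_{\{g_L=1\}}\|,
\]
which proves (1).

For (2), let $r=1-n^{-L}$ and $\Omega(z)=-\sum_{i=1}^2\log(1-r^2|z_i|^2)$. In $\DD^2$,
\[
|\partial_iS_L|\le C\sum_{j<L}n^j|z_i|^{n^j-1}\le\frac{C'}{1-r|z_i|}.
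\]
Write $\mathcal L_\Omega(\xi)$ for the Levi form of $\Omega$. With a constant $B$ independent of $L$, we then have
\[
|\partial S_L\cdot\xi|^2\le B\mathcal L_\Omega(\xi),\qquad|\partial\Omega\cdot\xi|^2\le2\mathcal L_\Omega(\xi).
\]
Let $\lambda>0$ be small, and put $\beta=4B\lambda^2\le1/8$ and $W=\lambda S_L-\beta\Omega$. Since $S_L$ is plurisuperharmonic,
\[
\mathcal L_W(\xi)+|\partial W\cdot\xi|^2\le(-\beta+2B\lambda^2+4\beta^2)\mathcal L_\Omega(\xi)\le0 .
\]
So $e^W$ is plurisuperharmonic. On $\TT^2$ we have $\Omega\le2L\log n$, and therefore
\[
\omega_L=\exp(W-\lambda\eta L+2\beta L\log n)
\]
is at least $1$ at the points of $\TT^2$ where $g_L>0$. Since $D(0)=0$, the functions $S_L$ are uniformly bounded on $\frac12\DD^2$. Choosing $\lambda$ so small that $2\beta\log n\le\lambda\eta/2$, and adjusting $c_1$, we obtain (2).
\end{proof}

\subsection{The construction}
Fix a smooth function $K\colon\TT\to[0,8]$ with mean $1$, supported in an arc of measure $1/4$. Let $H$ be the holomorphic function on $\DD$, smooth up to the boundary, with $H(0)=0$ and $\re H=K-1$ on $\TT$. For $a,R\ge0$,
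\begin{equation}\label{bonus}
\int_\TT(aK-R)^+\,d\sigma\ge a-R/4 .
\end{equation}
Let $k_0$ be a sufficiently large integer, and for $k\ge k_0$ put
\[
\gamma=\frac{c_1}4,\qquad R_k=4C_1k^2,\qquad M_k=8^{k+1},\qquad T_k=\sum_{j=k_0}^kj^2 .
\]
The constants $C_2,C_3,\dots$ below do not depend on $k$ or $k_0$.

We define functions $a_k\colon\TT^2\to[0,8^k]$, together with increasing bounds $\Lambda_k$ for their Lipschitz constants. Start with the constant $a_{k_0}=R_{k_0}$ and with $\Lambda_{k_0}=1$. Given $a_k$ and $\Lambda_k$, take $\cK_k=\cK(\Lambda_k,M_k)$ and $n_k=n(\Lambda_k,M_k)$ from Lemma \ref{kernels}, and set
\[
\hat a_k=(a_k-\gamma k^2)^+,\qquad b_k(z)=\hat a_k(z)\,g_{k^2}(z^{n_k}).
\]
The Lipschitz constant of $b_k$ is at most $\Lambda_k'=\Lambda_k+M_ke^{C_1k^2}n_k$. Take $\cK_k'=\cK(M_k\Lambda_k',M_k)$ and $n_k'=n(M_k\Lambda_k',M_k)$, and set
\begin{equation}\label{recursion}
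\zeta_k=(z_1z_2)^{n_k'},\qquad a_{k+1}=\hat a_k+b_k\,(K(\zeta_k)-1).
\end{equation}
Since $0\le b_k\le\hat a_k$, we have $0\le a_{k+1}\le8\hat a_k$. We may take $\Lambda_{k+1}=C_2M_kn_k'$. Then $\Lambda_{k+1}\le e^{C_3k^2}\Lambda_k$, so
\begin{equation}\label{freq}
n_k\le n_k'\le\Lambda_{k+1}\le e^{C_3T_k}.
\end{equation}

The degree of $\cK_k'$ is less than $n_k'$, and $H(0)=0$. Hence
\[
\Delta_k=(b_k*\cK_k')\,H(\zeta_k)
\]
is the boundary function of an element of $A^\infty$ that vanishes at the origin. By Lemma \ref{kernels}(1), $\|b_k*\cK_k'-b_k\|_\infty\le2/M_k$, and thus
\begin{equation}\label{increment}
|\re\Delta_k-b_k(K(\zeta_k)-1)|\le2^{-k}\quad\text{on }\TT^2 .
\end{equation}
Finally, let
\[
U_k=R_{k_0}+1+\sum_{j=k_0}^{k-1}\Delta_j,\qquad f_k=e^{-U_k},\qquad
\beta_k=\sum_{j=k_0}^{k-1}\min(a_j,\gamma j^2).
\]
By \eqref{recursion} and \eqref{increment},
\begin{equation}\label{lower}
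\re U_k\ge a_k+\beta_k\ge0\quad\text{on }\TT^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: smoothness.} If $b_k(x)>0$, then $a_j(x)>\gamma j^2$ for all $k_0\le j\le k$, because otherwise all later $a_j$ would vanish at $x$. Hence $\beta_{k+1}(x)=\gamma T_k$. The Lipschitz constant of $\beta_{k+1}$ is at most $M_k\Lambda_k'$. So $\beta_{k+1}\ge\gamma T_k-1$ at all points within distance $1/(M_k\Lambda_k')$ of $\{b_k>0\}$. By \eqref{lower}, both $\re U_k$ and $\re U_{k+1}$ are at least $\beta_{k+1}$.

At all other points of $\TT^2$, Lemma \ref{kernels}(1) gives $|\Delta_k|\le\|H\|_\infty M_ke^{-2M_k}$. The function $e^{-Nw}$ is $N$-Lipschitz in the right half-plane, and $M_k$ grows much faster than $T_k$. Consequently, for each integer $N\ge1$,
\begin{equation}\label{cauchy}
\|f_{k+1}^N-f_k^N\|_\infty\le C(N)e^{-N\gamma T_k}.
\end{equation}
In particular, $f_k$ converges uniformly to some $F\in A^0$. Since $F(0)=e^{-R_{k_0}-1}$, Hurwitz's theorem shows that $F$ has no zeros in $\DD^2$.

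By Bernstein's inequality, the derivatives of $\Delta_k$ of order $i\ge1$ on $\TT^2$ are at most $C(i)\Lambda_{k+1}^i$. Using \eqref{freq} and $|f_k|\le1$, we get
\[
\|f_{k+1}^N-f_k^N\|_{C^{2m}(\TT^2)}\le C(m,N)e^{2m(C_3+1)T_k}.
\]
Interpolating between this estimate and \eqref{cauchy}, we see that $(f_k^N)$ converges in $C^m(\TT^2)$ once $N\gamma>2m(C_3+1)$. For such $N$, the maximum principle gives $F^N\in A^m$. We take $f=F^N$. It suffices to prove (1) and (3) for $F$, since powers of outer functions are outer and $[F^N]\subset[F]$.

\emph{Step 2: $F$ is disk-outer.} By \eqref{increment} and Lemma \ref{gate}(2),
\[
\re\Delta_j\ge-b_j-2^{-j}\ge-M_j\,\omega_{j^2}(z^{n_j})-2^{-j}\quad\text{on }\TT^2 .
\]
The inequality between the outer members extends to $\DD^2$ by the minimum principle. Therefore
\[
-\log|F|\ge v_k:=\re U_k-\sum_{j\ge k}\big(M_j\,\omega_{j^2}(z^{n_j})+2^{-j}\big).
\]
On any compact subset of $\DD^2$, we have $z^{n_j}\in\frac12\DD^2$ for large $j$. Since $\sum M_je^{-c_1j^2}<\infty$, the series converges locally uniformly. Thus $v_k$ is plurisubharmonic and bounded above, and $v_k\to-\log|F|$ pointwise.

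Given an analytic disk $\psi$, write $-\log|F\circ\psi|=h+P[\mu]$ as in \eqref{herglotz}. Lemma \ref{singular} gives $v_k\circ\psi\le h$ for all $k$. Hence $\mu=0$, which proves (1).

\emph{Step 3: an inequality between consecutive scales.} Let $G\in H^2$, and put $G'=G*\cK_k'$ and $G''=G'*\cK_k$. We claim that
\begin{equation}\label{onestep}
\|G''e^{a_k-R_k}\|^2\le e^{-c_1k^2}\big(\|Ge^{a_{k+1}-R_{k+1}}\|^2+\|G\|^2\big).
\end{equation}
For $x,w\in\TT^2$, define
\begin{align*}
\Psi_1(x,w)&=\int_\TT\Big(\hat a_k(x)\big[1+g_{k^2}(w)(K(\zeta)-1)\big]-R_{k+1}\Big)^+d\sigma(\zeta),\\
\Psi_2(x,w)&=\Big(\hat a_k(x)+b_k(x)(K(w_1w_2)-1)-R_{k+1}\Big)^+ .
\end{align*}
Both functions take values in $[0,M_k]$. Their Lipschitz constants in $x$ are at most $\Lambda_k$ and $M_k\Lambda_k'$, respectively. Moreover,
\[
\Psi_2(y,y^{n_k'})=(a_{k+1}(y)-R_{k+1})^+,\qquad
\int\Psi_2(x,w)\,d\sigma(w)=\Psi_1(x,x^{n_k}).
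\]
Two applications of Lemma \ref{kernels}(2), with \eqref{jensen} used for $\Psi_2$, give
\begin{equation}\label{twice}
\begin{split}
\int|G''(x)|^2Z(\Psi_1(x,\cdot))^2\,d\sigma(x)
&\le9\int|G'(x)|^2e^{2\Psi_1(x,x^{n_k})}\,d\sigma(x)\\
&\le81\,\big\|Ge^{(a_{k+1}-R_{k+1})^+}\big\|^2 .
\end{split}
\end{equation}

We have $\Psi_1(x,w)\ge\hat a_k(x)-R_{k+1}$ for all $w$. By \eqref{bonus}, this improves to $\hat a_k(x)-R_{k+1}/4$ when $g_{k^2}(w)=1$. Lemma \ref{gate}(1) therefore yields
\[
Z(\Psi_1(x,\cdot))^{-1}\le e^{-\hat a_k(x)}\big(e^{R_{k+1}-c_1k^2}+e^{R_{k+1}/4+C_1k^2}\big)\le2e^{R_{k+1}-c_1k^2-\hat a_k(x)} .
\]
Now $\hat a_k\ge a_k-c_1k^2/4$ and $R_{k+1}-R_k=O(k)$. If $k_0$ is large, it follows that
\[
Z(\Psi_1(x,\cdot))\ge9\exp\big(a_k(x)-R_k+c_1k^2/2\big).
\]
Substituting this in \eqref{twice} proves \eqref{onestep}.

\emph{Step 4: $F$ is not cyclic.} Let $q$ be a polynomial and let $l>k_0+1$. Put $G_l=qf_l$, and define $G_k=G_{k+1}*\cK_k'*\cK_k$ for $k=l-1,\dots,k_0$. By \eqref{lower}, both $\|G_l\|$ and $\|G_le^{a_l-R_l}\|$ are at most $\|q\|_\infty$. Since $a_{k_0}=R_{k_0}$, iteration of \eqref{onestep} gives
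\[
|G_l(0)|^2\le\|G_{k_0}\|^2\le\sum_{k=k_0}^{l-2}e^{-c_1T_k}\|G_{k+1}\|^2+2e^{-c_1T_{l-1}}\|q\|_\infty^2 .
\]
For $k+1<l$, the polynomial $G_{k+1}$ has degree less than $n_{k+1}$ in each variable, and its coefficients are dominated by those of $G_l$. Take $\varepsilon=c_1/(12C_3)$. By \eqref{freq} and $T_{k+1}\le3T_k$,
\[
\|G_{k+1}\|^2\le n_{k+1}^{2\varepsilon}\|G_l\|_{-\varepsilon}^2\le e^{c_1T_k/2}\|G_l\|_{-\varepsilon}^2 .
\]
For large $k_0$ we have $\sum_{k\ge k_0}e^{-c_1T_k/2}\le1/4$. Letting $l\to\infty$, we conclude that
\[
|q(0)F(0)|\le\tfrac12\|qF\|_{-\varepsilon}\quad\text{for every polynomial }q .
\]
This inequality passes to the closure $[F]$ in $\fD_{-\varepsilon}$, and the constant $1$ violates it. Thus (3) holds.

Finally, (2) follows from (1) and Propositions \ref{envelope} and \ref{faces}. The identity $[f]=[f^2]$ follows from Proposition \ref{stable}.
\end{proof}

\section{Concluding remarks and open problems}\label{problems}
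Proposition \ref{stable} and Theorem \ref{counter} together explain the role of smoothness. For a disk-outer $f\in A^m$, the subspaces $[f^t]$ of $H^2$ are constant for $t\ge4/m$, but they may still be proper. Infinite smoothness lets this range of exponents extend down to $0$.

The proof of Theorem \ref{main} also depends on the dimension. Lemma \ref{division} extends to $\DD^n$, where it reduces the problem to faces such as $\TT^{n-1}\times\DD$. The argument leading to \eqref{shell} controls faces such as $\TT\times\DD^{n-1}$. For $n\ge3$ these are different.

\begin{prob}
Is every disk-outer function that is smooth on $\clD^3$ cyclic in $H^2(\DD^3)$?
\end{prob}

Let $\alpha_*$ be the supremum of those $\alpha\le0$ for which every disk-outer function in $A^0$ is cyclic in $\fD_\alpha$. We have shown that $-1/2\le\alpha_*<0$.

\begin{prob}
Determine $\alpha_*$.
\end{prob}

For $\alpha>0$, a smooth cyclic vector of $\fD_\alpha$ must be disk-outer, since it is cyclic in $H^2$. The boundary zero set now matters as well: $1-z_1z_2$ is not cyclic when $\alpha>1/2$ \cite{BCLSS}. In view of \cite{CFG,Mal}, one should not expect a capacity condition alone to supply what is missing.

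\begin{prob}
For $0<\alpha\le1$, which disk-outer functions in $A^\infty$ are cyclic in $\fD_\alpha$?
\end{prob}

\end{document}
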